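\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\Cmax{C_{\max}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\U{\mathcal{U}}
\def\En{\mathcal{E}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The giant component of the random graph process\\ with forbidden degree at large times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\bigskip

In Benjamini's random graph process with forbidden degree $k$, edges arrive as in the Erd\H{o}s--R\'enyi process, and a vertex loses all its edges when its degree hits $k$. Mercier showed that there is never a giant component for $k\le3$, and that there is one during a bounded time interval for $k\ge5$. He left open the case $k=4$, and the behaviour at large times for $k\ge5$. We settle both questions: for every $k\ge4$, at any time beyond a constant $t_0(k)$, there is a giant component with probability exponentially close to one. The estimate is uniform in time and in the initial graph, so it also holds in equilibrium. The proof rests on a symmetric form of the branching operator of the local limit and, for $k=4$, on a Lyapunov function that controls the correlations between the degrees of neighbours.

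\section{Introduction}
\subsection{The model}
Fix an integer $k$, the forbidden degree, and put $\Delta=k-1$. The process $(G^k_{n,t})_{t\ge0}$ takes its values among the loopless multigraphs on $\{1,\dots,n\}$ with maximum degree at most $\Delta$. A vertex of degree $\Delta$ is \emph{saturated}. Each pair of vertices carries an independent Poisson process of rate $1/n$, whose points are called \emph{arrivals}. At an arrival on $\{v,w\}$:
\begin{itemize}
\item a new edge is placed between $v$ and $w$;
\item each of $v,w$ that was saturated \emph{explodes}: all its edges, including the new one, are deleted.
\end{itemize}
In \cite{M} the process starts from the empty graph. Here $G^k_{n,0}$ is arbitrary, and its edges are called \emph{initial}. We write $\Cmax(G)$ for the number of vertices in a largest component of $G$.

\subsection{Context}
Without explosions, a giant component appears at time $1$ and stays forever \cite{ER}. The model with explosions was proposed by Benjamini and studied by Mercier \cite{M,Mthesis}. For the empty initial graph, the results of \cite{M} are as follows.
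\begin{itemize}
\item If $k\le3$, then $\Cmax(G^k_{n,t_n})/n\to0$ in probability for every sequence $(t_n)$.
\item If $k\ge5$, there is a giant component for $t$ in some bounded interval. The proof deletes every vertex that has received $k$ or more arrivals. It works when $te^{-t}\sum_{i\le k-3}t^i/i!>1$, which fails for large $t$, and fails for all $t$ if $k=4$.
\item For fixed $k$ and $t$, the graph converges locally to a multitype branching process, and $\Cmax/n$ tends to the survival probability of that process.
\end{itemize}
The remark closing Section 3 of \cite{M} points out that the argument for $k\ge5$ does not decide the case $k=4$, and that for $k\ge5$ one would expect a giant component at all large times. To our knowledge neither question has been answered since.

A close relative is the degree constrained process of Ruci\'nski and Wormald \cite{RW}, in which saturated vertices reject new edges. R\'ath, Sz\H{o}ke and Warnke \cite{RSW} characterised its critical time by the principal eigenvalue of a branching operator, and R\'ath and Sz\H{o}ke \cite{RS} compared this time with the prediction of the Molloy--Reed criterion \cite{MR}. Spectral criteria also govern inhomogeneous random graphs \cite{BJR} and the mean field forest fire \cite{CRY}. We use a criterion of this kind; the main work is to verify it.

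\subsection{The difficulties}
\begin{enumerate}
\item \emph{Correlations.} A vertex loses edges at a rate given by its number of saturated neighbours. The equations for the degree distribution therefore involve degree correlations, and do not close.
\item \emph{A small margin.} For $k=4$, ignoring the correlations gives an equilibrium degree $D$ with $\E[D(D-1)]/\E D\approx1.04$, barely above the critical value $1$. The correlations must be shown to be small.
\item \emph{Long times.} A local limit describes only bounded time intervals, and the process is not monotone. We handle this by making every estimate uniform in the initial graph, which may have short cycles.
\end{enumerate}

\subsection{Results}
\begin{thm}\label{main}
For every $k\ge4$ there are positive constants $t_0,c,n_0$ such that, for all $n\ge n_0$, all initial graphs and all $t\ge t_0$,
\[\P\big(\Cmax(G^k_{n,t})<cn\big)\le e^{-cn}.\]
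\end{thm}
The time $t$ may depend on $n$ in any way, and the bound also holds under any stationary distribution. Combined with Mercier's theorem for $k\le3$, this gives a dichotomy for his process: \emph{for any sequence $t_n\to\infty$, the graph $G^k_{n,t_n}$ has a giant component with high probability if and only if $k\ge4$.}

\begin{thm}\label{persist}
For $k\ge4$ and $t_0,c$ as above, with probability tending to $1$, the inequality $\Cmax(G^k_{n,t})\ge cn$ holds simultaneously for all $t\in[t_0,e^{cn/2}]$.
\end{thm}
Both theorems come from a property of the local limit, which is constructed in Section~\ref{slocal} for arbitrary initial graphs.

\begin{thm}\label{degree}
Let $D_t$ be the degree of the root of the local limit at time $t$. For every $k\ge4$ there are $t_1,\delta>0$, independent of the initial condition, such that
\[\E[D_t(D_t-2)]\ge\delta\qquad\text{for all }t\ge t_1.\]
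For $k=4$ one can take $\delta=1/100$.
\end{thm}
This is the Molloy--Reed condition. We show that, despite the degree correlations, it is sufficient for a giant component in this model. We do not locate the first time at which a giant component appears, and we do not prove that the set of supercritical times is an interval.

Section~\ref{slocal} describes the local limit. Theorem~\ref{degree} is proved in Section~\ref{sfive} for $k\ge5$ and in Section~\ref{sfour} for $k=4$. Theorems~\ref{main} and~\ref{persist} are deduced in Section~\ref{sgiant}. We borrow several constructions from \cite{M}, as indicated below, but the proofs do not rely on its theorems.

\section{The local limit}\label{slocal}
From now on $\Delta\ge3$. In this section we derive evolution equations for the local limit, and relate its degree distribution to its branching operator.

\subsection{Construction}
Label each initial edge by $0$ and each new edge by its arrival time. The process up to time $T$ is a function of the \emph{union graph}, formed by all edges with label at most $T$, whether deleted or not.

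\begin{defi}
Let $(\Gamma,o)$ be a random connected rooted loopless multigraph with maximum degree at most $\Delta$. Give each vertex $v$ of $\Gamma$ an independent Poisson process of rate $1$ on $[0,T]$. For each point $x$ of it, join $v$ by a new edge of label $x$ to the root of an independent copy of $(\Gamma,o)$. Repeat the operation in these copies, and so on. The resulting labelled graph, rooted at $o$, is $\U_T$.
\end{defi}

Since degrees are bounded, any sequence of initial graphs with $n\to\infty$ has a subsequence converging locally, in the sense of \cite{BS}, to some $(\Gamma,o)$. Along this subsequence, the labelled ball of any fixed radius around a uniform vertex of the union graph converges in total variation to the corresponding ball of $\U_T$. Indeed, in an exploration of the ball, the numbers of new edges found are asymptotically independent Poisson variables of mean $T$, and their labels are independent and uniform. Their other endpoints are asymptotically independent uniform vertices, which with high probability are far from one another in the initial graph.

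To define the dynamics on $\U_T$ we use a variant of the propagation paths of \cite[Section 4.2]{M}. A \emph{chain of length $R$ from $v_0$} is a self-avoiding path $v_0,\dots,v_R$, together with new edges $f_1,\dots,f_R$ with strictly decreasing labels, such that $f_i$ is incident to $v_i$.

\begin{lem}\label{chain}
\leavevmode
\begin{enumerate}
\item Suppose that two finite labelled graphs agree on all edges incident to vertices within distance $R$ of $v$, and that there is no chain of length $R$ from $v$. Then the edges at $v$ have the same history in both graphs.
\item Fix $T$ and $l$. The probability that $\U_T$ has a chain of length $R$ from some vertex within distance $l$ of $o$ tends to $0$ as $R\to\infty$, uniformly in the law of $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
An edge with label $x$ is present at time $s\ge x$ exactly when neither endpoint explodes in $[x,s]$. Let $\tau(w)\le\infty$ be the first time at which $w$ explodes in just one of the graphs. If $w$ is within distance $R$ of $v$ and $\tau(w)<\infty$, then $\tau(w)$ is the label of an edge at $w$, and the two degrees of $w$ differ just before this time. So $w$ has a neighbour $w'$ with $\tau(w')<\tau(w)$. If the histories at $v$ differ, then $v$ has a neighbour $v_1$ with $\tau(v_1)<\tau(v)$, and iterating produces a chain of length $R$.

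For the second part, choose $K\ge2$ so that, with probability close to $1$, all degrees within distance $l$ of $o$ are at most $K$. Condition on this part of the unlabelled graph. Every further vertex has degree at most $\Delta+1+N$, where $N$ is a fresh Poisson variable of mean $T$. Any $R$ given distinct new edges have decreasing labels with probability $1/R!$. The expected number of chains is thus at most $K^{l+1}C^{R+1}/R!$, with $C=K^2+\E(\Delta+1+N)^2$.
\end{proof}

The dynamics on the balls of $\U_T$ therefore stabilise almost surely as the radius grows. This defines the dynamics on $\U_T$, consistently in $T$. The same applies if some vertices are made \emph{immortal}, meaning that they never explode.

\subsection{The process seen from the root}
Let $D=D_t$ be the degree of $o$ at time $t$. Omitting $t$ from the notation, set
\begin{gather*}
p_i=\P(D=i),\qquad s_i=\P(D\ge i),\qquad p=p_\Delta,\qquad q=1-p,\\
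d=\E D,\qquad Q=\E[D(D-2)].
\end{gather*}

\begin{defi}
To \emph{pin} an edge at time $x$ is to add an edge of label $x$ between $o$ and an extra immortal vertex. Let $x,y\in(0,t]$.
\begin{itemize}
\item $m_i(t,x)$ is the probability that, with an edge pinned at $x$, the root does not explode in $[x,t]$ and has degree $i$ at time $t$.
\item $H_i(t,x,y)$ is the probability that, with edges pinned at $x$ and $y$, the root does not explode in $[\min(x,y),t]$ and has degree $i$ at time $t$.
\end{itemize}
Pinned edges count in the degree, so $m_0=0$ and $H_1=0$. Put $m=\sum_im_i$ and $H=\sum_iH_i$.
\end{defi}
For fixed $t$, we view $m_i$ as an element of $L^2[0,t]$ and $H_i$ as a symmetric integral operator on that space. For the empty initial graph, the function $m$ and the next lemma appear in \cite[Section 4.3]{M}.

For an edge $e$ at $o$, let $\zeta_e$ be the time at which $e$ is deleted when $o$ is immortal.

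\begin{lem}\label{cavity}
Given the arrival times at $o$, the variables $\zeta_e$ of the new edges are independent of each other and of those of the initial edges, and $\P(\zeta_e>t)=m(t,x)$ if $e$ has label $x\le t$. In the actual dynamics, with or without pinned edges, $e$ is deleted at time $\zeta_e$ unless an explosion of $o$ has deleted it earlier.
\end{lem}
\begin{proof}
Split $\U_T$ at $o$ into one branch for each new edge at $o$ and one branch containing all initial edges at $o$. If $o$ is immortal, the branches evolve independently, and the far endpoint of a new edge is a copy of the root with a pinned edge. If $o$ is not immortal, each branch evolves in the same way until an explosion of $o$ deletes its edges at $o$. After that it has no edge at $o$.
\end{proof}

We use the Mecke formula \cite[Chapter 4]{LP}: the expected sum of a functional over the $j$-tuples of distinct points of a Poisson process is obtained by adding $j$ points to the process and integrating over their positions. A new edge $e$ with $\zeta_e>t$ acts on the root up to time $t$ exactly like a pinned edge. Hence, for bounded functions $f,g$ of the labels,
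\begin{equation}\label{mecke}
\begin{aligned}
\E\Big[\sum_ef(e);\,D=i\Big]&=\ip{fm}{m_i},\\
\E\Big[\sum_{e\ne e'}f(e)g(e');\,D=i\Big]&=\ip{fm}{H_i(gm)},
\end{aligned}
\end{equation}
where the sums run over the new edges present at $o$ at time $t$.

\subsection{Evolution equations}
In Sections \ref{slocal}--\ref{sfour}, the symbol $o(1)$ and the words ``for large $t$'' refer to $t\to\infty$, and are \emph{uniform in the law of $\Gamma$}. All functions that we differentiate are locally Lipschitz in $t$, and equations hold almost everywhere. Define
\[b_i=\ip{m_i}{m},\qquad e_i=\ip{m_i}{m_\Delta}.\]
Thus $0\le e_i\le b_i$, $\sum_ie_i=b_\Delta$ and $\sum_ib_i=\|m\|^2$.

\begin{lem}\label{evol}
For large $t$ we have $q\ge1/2$ and $d\ge1/10$. Moreover $b_i\le ip_i$, $b_i=ip_i+o(1)$, and
\begin{align}
s_i'&=qp_{i-1}-p-e_i+o(1)\qquad(1\le i\le\Delta),\label{si}\\
d'&=q^2-2\Delta p+o(1).\label{dd}
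\end{align}
We also have $m_i(t,t)=p_{i-1}$ and $\partial_tm=-m_\Delta$. Finally, up to errors of norm $o(1)$ in $L^2[0,t]$,
\begin{equation}\label{mi}
\begin{aligned}
H_im&=(i-1)m_i,\\
\partial_tm_i&=qm_{i-1}-qm_i+(H_{i+1}-H_i)m_\Delta\qquad(1\le i<\Delta),\\
\partial_tm_\Delta&=qm_{\Delta-1}-m_\Delta-H_\Delta m_\Delta.
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
By definition $m_i(t,t)=p_{i-1}$, so $m(t,t)=q$. A saturated root explodes at rate $1$, so $\partial_tm=-m_\Delta$. By Lemma~\ref{cavity}, given the past of the root, its other transitions are as follows.
\begin{itemize}
\item An unsaturated root gains an edge at rate $m(t,t)=q$.
\item A present new edge with label $x$ is deleted from its far end at rate $m_\Delta(t,x)/m(t,x)\le1$.
\item A present initial edge is deleted from its far end at rate at most $1$, because this requires an arrival there.
\end{itemize}
In particular $p'\le q^2-p$, which is at most $-1/4$ when $p\ge1/2$. So $q>0$ for $t>0$, which makes $m$ positive, and $q\ge1/2$ for $t\ge2$.

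For $j\ge2$, the number of edges $e$ arriving at $o$ during $(j,j+1]$ with $\zeta_e>j+1$ is Poisson with mean at least $\frac12\exp(-1)$, independently for different $j$. If this number exceeds $\Delta$, the root explodes. So, with or without pinned edges, the probability that $o$ still has an initial edge at time $t$ is at most $\eta(t)$, for an exponentially decreasing function $\eta$ that depends only on $\Delta$.

By \eqref{mecke}, $b_i$ is the expected number of new edges at $o$ on the event $\{D=i\}$, and $e_i$ is their expected total rate of deletion from the far end. This gives the claims on $b_i$ and \eqref{si}. Summing gives \eqref{dd}. Then $d'\ge1/4-2d-o(1)$, so $d\ge1/10$ for large $t$.

In the same way, on the event defining $m_i(t,x)$, the expected number of unpinned new edges at $o$ is $(H_im)(x)$, and their expected total rate of deletion from the far end is $(H_im_\Delta)(x)$. This gives \eqref{mi} with errors $O(\eta(t))$, uniformly in $x$. These have norm $O(\sqrt t\,\eta(t))=o(1)$.
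\end{proof}

The following lemma turns differential inequalities into bounds at large times. Write $\mathbf p=(p_0,\dots,p_\Delta)$.

\begin{lem}\label{barrier}
Let $\mathcal K$ be a compact set of probability vectors whose distance to $\mathbf p$ is $o(1)$. Let $F$ be affine and $\Psi$ continuous, with $\frac{\mathrm d}{\mathrm dt}F(\mathbf p)\ge\Psi(\mathbf p)-o(1)$. If $\Psi>0$ on $\mathcal K\cap\{F\le0\}$, then there is $\delta>0$ such that $F(\mathbf p)\ge\delta$ for large $t$.
\end{lem}
\begin{proof}
By compactness there is $\delta>0$ such that $\Psi\ge2\delta$ at every probability vector within distance $\delta$ of $\mathcal K$ where $F\le\delta$. For large $t$, the bounded function $F(\mathbf p)$ therefore has derivative at least $\delta$ whenever its value is at most $\delta$.
\end{proof}

\subsection{The Molloy--Reed condition implies supercriticality}
The operator $H$ is compact and symmetric, with a nonnegative kernel. Its norm $\rho_t$ is therefore an eigenvalue with a nonnegative eigenfunction. We call the local limit \emph{supercritical} when $\rho_t>1$.

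\begin{lem}\label{rayleigh}
If $Q\ge\delta>0$ for large $t$, then $\rho_t\ge1+\delta/(2\Delta)$ for large $t$.
\end{lem}
\begin{proof}
By Lemma~\ref{evol},
\[(\rho_t-1)\|m\|^2\ge\ip m{Hm}-\|m\|^2=\sum_i(i-2)b_i+o(1)=Q+o(1),\]
and $\|m\|^2\le d\le\Delta$.
\end{proof}

\section{At large times, the local limit is supercritical if $k\ge5$}\label{sfive}
Here $\Delta\ge4$. The only information on correlations that we need is that the numbers $\ip{m_i}{m_j}$ form a Gram matrix with nonnegative entries. First, $e_\Delta\ge b_\Delta^2/\|m\|^2$, so
\begin{equation}\label{cs}
e_\Delta\ge\Delta^2p^2/d-o(1).
\end{equation}
Second, $\|\sum_iw_im_i\|^2=\sum_iw_i^2b_i-\sum_{i<j}(w_i-w_j)^2\ip{m_i}{m_j}$ for all real $w_1,\dots,w_\Delta$, so
\begin{equation}\label{gram}
\sum_{i<\Delta}(w_i-w_\Delta)^2e_i\le\sum_iw_i^2\,ip_i.
\end{equation}

\subsection{There are few saturated vertices}
Let $L=\E(D-1)_+=d-s_1$ and $z=(\Delta-2)p$.

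\begin{lem}\label{ratio}
$z\le0.3L+o(1)$.
\end{lem}
\begin{proof}
We have $(\Delta-2)p_{\Delta-1}\le L-z-p$ and $\Delta^2/(\Delta-2)\ge8$. By \eqref{si}, \eqref{cs} and $\sum_ie_i\le\Delta p$,
\begin{align*}
z'&\le q(L-z-p)-z-8z^2/d+o(1),\\
L'&\ge q(d-L-p)-2z-3p-o(1).
\end{align*}
Hence
\[(z-0.3L)'\le1.3qL-(q+0.4)z+(0.9-0.7q)p-(8z^2/d+0.3qd)+o(1).\]
Now $p\le z/2$ and $8z^2/d+0.3qd\ge2\sqrt{2.4q}\,z\ge3.09qz$. Since $q\ge1/2$, we get
\[(z-0.3L)'\le1.3qL-(4.44q-0.05)z+o(1)\le-\tfrac{13}3q\,(z-0.3L)+o(1),\]
and the lemma follows.
\end{proof}

In each application of Lemma~\ref{barrier} in this section, $\mathcal K$ is defined by $z\le0.3L$ and by the bounds established before that application.

\subsection{Proof of Theorem \ref{degree} for $k\ge7$}
Here $\Delta\ge6$. Since $L\le(\Delta-1)s_2$, Lemma~\ref{ratio} gives $2p\le s_2+o(1)$. Using $e_1\le p_1$,
\[s_1'\ge p_0-p_1-2p-o(1)\ge1-2s_1-o(1),\]
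so $s_1\ge1/2-o(1)$. By \eqref{dd},
\[d'\ge1-2(\Delta+1)p-o(1)\ge1-3.5z-o(1)\ge1-1.05\,(d-\tfrac12)-o(1).\]
Thus $d\ge1.45$ for large $t$.

Let $M=\E(D-2)_+$ and $F=3M-p_1$, so that $F\le Q$. Put $A=p_1-p_0+3s_2=2(d-M)-1$, which is at most $3$. As $F=-s_1+s_2+3\sum_{i\ge3}s_i$ and $p\le z/4$, equation \eqref{si} gives, up to $o(1)$,
\[F'\ge q(A-3p)-6(\Delta-1)p\ge A-6z-12p\ge2d-1-2M-9z=:\Psi.\]
If $F\le0$, then $d=p_1+2s_2+M\ge2M+2L$. On $\mathcal K$ this implies $z+0.3M\le0.15d$. Also $z\le M$, so
\[2M+9z=\tfrac{110}{13}(z+0.3M)+\tfrac7{13}(z-M)\le\tfrac{33}{26}d.\]
Therefore $\Psi\ge\frac{19}{26}\cdot1.45-1>0$ on $\mathcal K\cap\{F\le0\}$, and Lemma~\ref{barrier} applies.\qed

\subsection{Proof of Theorem \ref{degree} for $k=5$ and $k=6$}
The constraint $z\le0.3L$ now reads
\begin{equation}\label{r45}
p\le\tfrac3{17}(s_2+s_3)\quad\text{if }\Delta=4,\qquad p\le\tfrac19(s_2+s_3+s_4)\quad\text{if }\Delta=5.
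\end{equation}
We apply Lemma~\ref{barrier} three times. In \eqref{gram}, weights that are not specified are zero.

\paragraph{Step 1: $s_1\ge0.63$ for large $t$.} With $w_1=3/4$ and $w_\Delta=-1/4$, we get $s_1'\ge\Psi-o(1)$, where
\[\Psi=(1-p)p_0-p-\tfrac9{16}p_1-\tfrac\Delta{16}p.\]
By \eqref{r45}, $p\le6s_2/17$ if $\Delta=4$ and $p\le s_2/3$ if $\Delta=5$. In both cases $(1.37+\Delta/16)p\le0.58s_2$. So $s_1\le0.63$ implies $\Psi\ge0.37-0.58s_1>0$.

\paragraph{Step 2: $s_2\ge1/3$ for large $t$.} With $w_2=0.48$ and $w_\Delta=-0.52$, we get $s_2'\ge\Psi-o(1)$, where
\[\Psi=(1-p)p_1-p-0.4608p_2-0.2704\Delta p.\]
By \eqref{r45}, $p\le\frac3{17}(p_2+2s_3)$ if $\Delta=4$ and $p\le\frac19(p_2+3s_3)$ if $\Delta=5$. In both cases
\[0.4608p_2+(1.296+0.2704\Delta)p\le0.883(p_2+s_3)=0.883s_2.\]
If $s_2\le1/3$, then $p_1\ge0.296$ by Step 1, and so $\Psi\ge0.296-0.883/3>0$.

\paragraph{Step 3: the function $F=3s_3-p_1\le Q$.} With $w_2=0.2$, $w_3=\sqrt3-0.8$ and $w_\Delta=-0.8$, inequality \eqref{gram} bounds $e_2+3e_3$. We get $F'\ge\Psi-o(1)$, where
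\[\Psi=(1-p)(3p_2+p_1-p_0)-3p-0.08p_2-2.61p_3-0.64\Delta p.\]
Suppose that $F\le0$, and put $A=4s_2+3s_3-1$. Then $s_3\le(1-s_2)/3$, $A\le3s_2$ and $3p_2+p_1-p_0\ge A$. By Step 2, $A\ge0$. We obtain
\[\Psi\ge3.92s_2-1+0.47s_3-B,\qquad B=(0.39+0.64\Delta+A)p-2.61(s_4-p).\]
We claim that $B\le\frac3{17}(2.95+A)(s_2+s_3)$. For $\Delta=4$ this is \eqref{r45}, since $s_4=p$. For $\Delta=5$, \eqref{r45} says that $8p\le s_2+s_3+(s_4-p)$. As $A\le3$, this gives the stronger bound $B\le\frac18(3.59+A)(s_2+s_3)$.

Replace $A$ by $3s_2$ in the bound on $B$. The resulting lower bound for $\Psi$ is decreasing in $s_3$, so
\[\Psi\ge3.92s_2-1+\tfrac{0.47}3(1-s_2)-\tfrac1{17}(2.95+3s_2)(1+2s_2).\]
The right side is concave in $s_2$. It exceeds $0.02$ at $s_2=1/3$ and equals $1.87$ at $s_2=1$. Hence $\Psi>0$, and Lemma~\ref{barrier} completes the proof.\qed

\section{At large times, the local limit is supercritical if $k=4$}\label{sfour}
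Now $\Delta=3$ and $Q=3p-p_1$. We measure correlations by the components of the $m_i$ orthogonal to $m$. For large $t$, set
\begin{gather*}
a_i=b_i/\|m\|^2,\qquad a=a_1,\qquad\mu=a_3,\qquad\xi_i=m_i-a_im,\\
X=\|\xi_1\|^2,\qquad Y=\|\xi_3\|^2,\qquad Z=\ip{\xi_1}{\xi_3},\qquad\En=\tfrac12X+Y.
\end{gather*}
Then $\xi_i\perp m$ and $\xi_1+\xi_2+\xi_3=0$. Also $ad=p_1+o(1)$, $\mu d=3p+o(1)$, and
\begin{equation}\label{basic}
e_1=\mu b_1+Z,\qquad e_3=\mu b_3+Y,\qquad Y^2+Z^2\le Y^2+XY\le\En^2.
\end{equation}
The values of $\xi_1$ and $\xi_3$ at $x=t$ are
\[\sigma_1=p_0-aq,\qquad\sigma_3=p_2-\mu q.\]

We compare $\mathbf p$ with a fixed distribution. Let $p^*=4-\sqrt{15}=0.1270166\ldots$ and $q^*=1-p^*$, so that $(q^*)^2=6p^*$. Put
\[p_0^*=1-5.82p^*,\qquad p_1^*=2.64p^*,\qquad p_2^*=2.18p^*,\qquad d^*=10p^*.\]
Let $u$ be the column vector $(p_0-p_0^*,\ p-p^*,\ d-d^*)$. Then
\begin{equation}\label{coords}
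\begin{gathered}
p_1=p_1^*-2u_1+u_2-u_3,\qquad p_2=p_2^*+u_1-2u_2+u_3,\\
Q=0.36p^*+2u_1+2u_2+u_3.
\end{gathered}
\end{equation}
Finally, let
\[V=u^{\mathsf T}Pu,\qquad P=\begin{pmatrix}4.5&-1&2\\-1&10&-2.5\\2&-2.5&2\end{pmatrix}.\]
The leading principal minors of $P$ are $4.5$, $44$ and $29.875$, so $P$ is positive definite.

Theorem~\ref{degree} follows from two differential inequalities. The first says that correlations decay, except for a source that depends on the degree distribution. The second says that the degree distribution relaxes, except for a source that depends on the correlations.

\begin{prop}\label{energy}
$\En'\le-\frac13\En-6(Y^2+Z^2)+\frac12\sigma_1^2+\sigma_3^2+o(1)$.
\end{prop}

\begin{prop}\label{lyap}
There is a uniformly bounded function $S(t)\ge0$ such that
\begin{gather*}
\tfrac12\sigma_1^2+\sigma_3^2\le\big(\sqrt S+\sqrt{0.0007}\big)^2+o(1),\\
V'\le-\tfrac13V-1.1S+6\big(\sqrt{Y^2+Z^2}+0.0004\big)^2+o(1).
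\end{gather*}
\end{prop}

\begin{proof}[Proof of Theorem \ref{degree} for $k=4$]
Write $\overline\En=\limsup_{t\to\infty}\sup\En(t)$, where the supremum is over the laws of $\Gamma$, and define $\overline V$ in the same way. Both $\En$ and $V$ are uniformly bounded. By \eqref{basic},
\[6\big(\sqrt{Y^2+Z^2}+0.0004\big)^2\le6(Y^2+Z^2)+0.005\En+10^{-6}.\]
Add the two differential inequalities, and use $(\alpha+\beta)^2\le1.1\alpha^2+11\beta^2$. The terms in $S$ and in $Y^2+Z^2$ cancel, leaving
\[(V+\En)'\le-0.32(V+\En)+0.008+o(1).\]
Hence $\overline\En\le0.025$. Next give $V$ the weight $2$, and use $(\alpha+\beta)^2\le2\alpha^2+2\beta^2$:
\[(2V+\En)'\le-\tfrac13(2V+\En)+6\En^2+0.01\En+0.001402+o(1).\]
It follows that $\overline\En\le18\overline\En^{\,2}+0.03\overline\En+0.00421$. This inequality fails at $0.005$ and at $0.025$, and so by convexity it fails in between. Thus $\overline\En\le0.005$.

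Proposition~\ref{lyap} and \eqref{basic} now give $\overline V\le18\cdot0.0054^2<0.000525$. For $\ell=(2,2,1)^{\mathsf T}$ we have $\ell^{\mathsf T}P^{-1}\ell=62/29.875<2.08$. By the Cauchy--Schwarz inequality, $|\ell^{\mathsf T}u|\le\sqrt{2.08V}<0.034$ for large $t$. Since $0.36p^*>0.045$, equation \eqref{coords} gives $Q>0.01$.
\end{proof}

\subsection{The range of the parameters}
\begin{lem}\label{range}
For large $t$ we have $p\le1/3$, and $(q,\mu,a)$ is within $o(1)$ of the polytope
\[\Pi=\{0\le\mu\le0.4,\quad1-0.775\mu\le q\le1,\quad0\le a\le1-\mu\}.\]
\end{lem}
\begin{proof}
Expanding $\|m_3-0.4m\|^2\ge0$ gives $e_3\ge2.4p-0.16d-o(1)$. So $F=0.4d-3p$ satisfies $F'\ge\Psi-o(1)$ with
\[\Psi=0.4q^2-3qp_2+7.8p-0.48d.\]
If $F\le0$, then $d\le7.5p$ and $p_2\le(d-3p)/2\le2.25p$. In that case $\Psi\ge7.15p^2-3.35p+0.4$, which is positive because its discriminant is negative. By Lemma~\ref{barrier}, $\mu_0:=3p/d\le0.4$ for large $t$. As $d\le2+p$, we get $p\le2\mu_0/(3-\mu_0)\le0.775\mu_0$. Finally $\mu=\mu_0+o(1)$ and $a+\mu\le1$.
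\end{proof}

\subsection{Proof of Proposition \ref{energy}}
Put $r=q+\mu$. By Lemma~\ref{range}, $r\ge1-o(1)$. Substitute $m_3=\mu m+\xi_3$ in \eqref{mi}. Up to multiples of $m$ and errors of norm $o(1)$, we find
\begin{align*}
\partial_t\xi_1&=-r\xi_1+(a-\mu)\xi_3+H_2\xi_3,\\
\partial_t\xi_3&=-q\xi_1-(1+r)\xi_3-H_3\xi_3.
\end{align*}
Multiples of $m$ do not contribute to $X'$ or $Y'$, since $\xi_i\perp m$. The moving endpoint of $[0,t]$ contributes $\sigma_1^2$ to $X'$ and $\sigma_3^2$ to $Y'$. Therefore
\begin{equation}\label{Eprime}
\En'=-rX-2rY-(2r-\mu-a)Z+N+\tfrac12\sigma_1^2+\sigma_3^2+o(1),
\end{equation}
where $N=\ip{\xi_1}{H_2\xi_3}-2\ip{\xi_3}{H_3\xi_3}-2Y$.

We bound $N$ by means of \eqref{mecke}. Let $f=\xi_1/m$ and $g=\xi_3/m$, and write $I_i(h)=\int_0^th^2mm_i$. Then $\sum_iI_i(f)=X$ and $\sum_iI_i(g)=Y$. Below, a quotient with zero denominator also has zero numerator, and is read as $0$. From $f(e)g(e')\le f(e)^2/8+2g(e')^2$ we obtain
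\[\ip{\xi_1}{H_2\xi_3}\le\tfrac18I_2(f)+2I_2(g).\]
Since $\E[\sum_eg(e);D=3]=\ip{\xi_3}{m_3}=Y$, the Cauchy--Schwarz inequality gives
\[\ip{\xi_3}{H_3\xi_3}=\E\Big[\Big(\sum_eg(e)\Big)^2;D=3\Big]-I_3(g)\ge\frac{Y^2}p-I_3(g).\]
Since $Z=\ip{\xi_3}{m_1}=\ip{\xi_1}{m_3}$, it also gives $I_1(g)\ge Z^2/b_1$ and $I_3(f)\ge Z^2/b_3$. Hence
\begin{equation}\label{Nbound}
N\le\tfrac18I_2(f)-2I_1(g)-\frac{2Y^2}p\le\frac X8-\frac{Z^2}{8b_3}-\frac{2Z^2}{b_1}-6Y^2.
\end{equation}

The terms linear in $X,Y,Z$ in \eqref{Eprime} and \eqref{Nbound} add up to $-\En/3-\mathcal L$, where
\[\mathcal L=r(X+2Y+2Z)-\tfrac7{24}X-\tfrac13Y-(\mu+a)Z.\]
We have $X+2Y+2Z\ge0$ and $\frac{17}{24}X+\frac53Y\ge2.17|Z|$. Therefore
\[\mathcal L\ge2.17|Z|+(2-\mu-a)Z-o(1).\]
We claim that $\mathcal L\ge(1.4/b_1+1/b_3)Z^2-o(1)$.
\begin{itemize}
\item If $Z\ge0$, then $\mathcal L\ge3Z-o(1)$, and $Z\le e_1\le\min(b_1,b_3)$.
\item If $Z<0$, then $\mathcal L\ge(0.17+\mu+a)|Z|-o(1)\ge(1.4\mu+a)|Z|-o(1)$. Moreover $e_1\ge0$ gives $|Z|\le\mu b_1=ab_3$.
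\end{itemize}
This proves the claim. As $b_1+b_3/3\le1$, the total coefficient of $-Z^2$ in our bound on $\En'$ is
\[\frac{3.4}{b_1}+\frac{3/8}{b_3/3}\ge\big(\sqrt{3.4}+\sqrt{3/8}\big)^2>6.\]
This proves the proposition.\qed

\subsection{Proof of Proposition \ref{lyap}}
Identities between functions of $t$ in this proof hold up to $o(1)$. By \eqref{si}, \eqref{dd} and \eqref{basic},
\[p_0'=-qp_0+p+\mu p_1+Z,\qquad p'=qp_2-p-3\mu p-Y,\qquad d'=q^2-6p.\]
The relations $\mu d=3p$ and $ad=p_1$ can be written
\[d^*(\mu-0.3)=3u_2-\mu u_3,\qquad d^*(a-0.264)=p_1-p_1^*-au_3.\]
Together with $q=q^*-u_2$, these give
\begin{align*}
qp_i&=q^*p_i^*+q(p_i-p_i^*)-p_i^*u_2\qquad(i=0,2),\\
\mu p_1&=0.3p_1^*+\mu(p_1-p_1^*)+0.264(3u_2-\mu u_3),\\
3\mu p&=0.9p^*+3\mu u_2+0.3(3u_2-\mu u_3).
\end{align*}
Using \eqref{coords}, and without dropping any nonlinear term, we obtain $u'=Au+w$, where
\[A=\begin{pmatrix}-q-2\mu&1.792+p_0^*+\mu&-1.264\mu\\ q&-1.9-p_2^*-2q-3\mu&q+0.3\mu\\0&-6-q^*-q&0\end{pmatrix},\quad w=\begin{pmatrix}Z+r_1\\-Y+r_2\\0\end{pmatrix}.\]
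The constants $r_1=1.792p^*-q^*p_0^*$ and $r_2=q^*p_2^*-1.9p^*$ satisfy $|r_1|<0.00003$ and $|r_2|<0.000395$. Hence $|w|\le\sqrt{Y^2+Z^2}+0.0004$.

In the same way, with $\lambda=q^*/d^*=0.687298\ldots$, we get $\sigma_i=\sigma_i^*+v_i^{\mathsf T}u$ for $i=1,3$, where
\begin{align*}
v_1&=\big(1+2\lambda,\ a-\lambda,\ \lambda(1+a)\big)^{\mathsf T},&\sigma_1^*&=p_0^*-0.264q^*=0.03029\ldots,\\
v_3&=\big(1,\ \mu-2-3\lambda,\ 1+\lambda\mu\big)^{\mathsf T},&\sigma_3^*&=p_2^*-0.3q^*=0.01500\ldots.
\end{align*}
Let $S=\frac12(v_1^{\mathsf T}u)^2+(v_3^{\mathsf T}u)^2$. Since $\frac12(\sigma_1^*)^2+(\sigma_3^*)^2<0.0007$, the first assertion is the triangle inequality.

For the second, let $J=\mathrm{diag}(1,1,0)$. As $w_3=0$, we have $2u^{\mathsf T}Pw\le\frac16u^{\mathsf T}PJPu+6|w|^2$. By Lemma~\ref{range}, it is therefore enough to show that
\[R=-(A^{\mathsf T}P+PA)-\tfrac13P-\tfrac16PJP-0.55\,v_1v_1^{\mathsf T}-1.1\,v_3v_3^{\mathsf T}\]
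is positive definite for all $(q,\mu,a)\in\Pi$. Since $A$, $v_1$ and $v_3$ are affine in $(q,\mu,a)$, the function $y^{\mathsf T}Ry$ is concave in these parameters for each fixed vector $y$. So only the six vertices of $\Pi$ need to be checked.

With constant terms rounded to five decimals, the symmetric matrix $R^0=-(A^{\mathsf T}P+PA)-\frac13P-\frac16PJP$ has entries
\begin{align*}
R^0_{11}&=11q+18\mu-5.04167,&R^0_{12}&=5.08164-11q-9.5\mu,\\
R^0_{22}&=35q+62\mu-6.88813,&R^0_{13}&=5.5q+9.988\mu-2.58333,\\
R^0_{33}&=5q+6.556\mu-2.375,&R^0_{23}&=9.53153-13q-13.764\mu.
\end{align*}
Subtracting the two rank one terms gives the following entries of $R$, each correct to within $0.001$.
\[
\begin{array}{c|rrrrrr|c}
(q,\mu,a)&R_{11}&R_{12}&R_{13}&R_{22}&R_{23}&R_{33}&\det R\\\hline
(1,0,0)&1.757&-0.553&0.919&9.703&1.259&1.265&>8\\
(1,0,1)&1.757&-1.859&0.021&9.909&0.763&0.486&>5\\
(0.69,0.4,0)&5.547&-1.383&2.907&27.052&0.451&1.650&>10\\
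(0.69,0.4,0.6)&5.547&-2.166&2.368&27.307&0.244&1.244&>25\\
(1,0.4,0)&8.957&-4.793&4.612&37.902&-3.579&3.200&>240\\
(1,0.4,0.6)&8.957&-5.576&4.073&38.157&-3.786&2.794&>270
\end{array}
\]
The last column allows for the rounding errors. In every row we also have $R_{11}>0$ and $R_{11}R_{22}>R_{12}^2$. By Sylvester's criterion, $R$ is positive definite at all six vertices.\qed

\section{From supercriticality to the giant component}\label{sgiant}
Fix $k\ge4$. By Theorem~\ref{degree} and Lemma~\ref{rayleigh}, we can fix $T\ge1$ and $\eps\in(0,1/2)$ such that
\[\rho:=\rho_T\ge e^{2\eps}\qquad\text{for every law of }\Gamma.\]
The arrivals in $(T,T+\eps]$ will be used to merge large pieces of $G^k_{n,T}$. This is the sprinkling method of \cite{ER}, with a union bound over bipartitions as in \cite{AKS}. Sprinkling conditionally on the degrees is used for the configuration model in \cite{BR}. Here that conditioning also tells us which vertices cannot explode.

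Add to the arrivals in $(T,T+\eps]$ dummy loops, at rate $1/(2n)$ at each vertex, which have no effect on the dynamics. Let $N_v$ be the number of arrivals at $v$ in this interval, counting loops twice. Given $G^k_{n,T}$ and $(N_v)_v$, a multigraph of arrivals has probability proportional to $2^{-\#\text{loops}}$ divided by the product of the factorials of its multiplicities. It can therefore be generated by a uniform pairing of half-edges, with $N_v$ half-edges at $v$.

\begin{defi}
A vertex $v$ is \emph{quiet} if $N_v=0$. It is a \emph{port} if $N_v=1$ and $v$ is unsaturated at time $T$. A \emph{cluster} is a component of the subgraph of $G^k_{n,T}$ induced by the quiet vertices and the ports.
\end{defi}
Quiet vertices and ports do not explode during $(T,T+\eps]$. So at time $T+\eps$ each cluster is still connected, and every edge that has arrived between two ports in this interval is present.

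\begin{prop}\label{ports}
There is $\gamma>0$ with the following property. For every integer $\Lambda$ there is $c'>0$ such that, for all large $n$ and all initial graphs, with probability at least $1-e^{-c'n}$, at least $3\gamma n$ ports lie in clusters containing at least $\Lambda$ ports.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Lambda=\lceil4/\gamma^2\rceil$, and call a cluster \emph{large} if it has at least $\Lambda$ ports. Outside an event of exponentially small probability, $\sum_vN_v\le n$ and the large clusters contain at least $3\gamma n$ ports. Condition on values of $G^k_{n,T}$ and $(N_v)_v$ with these properties.

Suppose that $\Cmax(G^k_{n,T+\eps})<\gamma n$. By grouping components, we can split the large clusters into two classes, each with at least $\gamma n$ ports, so that no port of the first class is paired with a port of the second. For a fixed split, reveal the partners of the ports of the first class one at a time. This takes at least $\gamma n/2$ steps. Until a port of the second class is hit, each step hits one with probability at least $\gamma$. There are at most $2^{n/\Lambda}$ splits, so the conditional probability that $\Cmax(G^k_{n,T+\eps})<\gamma n$ is at most
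\[2^{n/\Lambda}e^{-\gamma^2n/2}\le e^{-\gamma^2n/4}.\]
This proves the theorem at time $t_0=T+\eps$, uniformly in the initial graph. For $t>t_0$, apply the Markov property at time $t-t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{persist}]
Let $\tau$ be the first time $t\ge t_0$ with $\Cmax(G^k_{n,t})<cn$. With conditional probability at least $e^{-1/2}$, there is no arrival in $(\tau,\tau+1/n]$. Hence, for $s\ge t_0$,
\[\frac{e^{-1/2}}n\,\P(\tau\le s)\le\int_{t_0}^{s+1}\P\big(\Cmax(G^k_{n,t})<cn\big)\,\mathrm dt\le(s+1)e^{-cn}.\]
Take $s=e^{cn/2}$.
\end{proof}

\subsection{Counting ports in the local limit}
In the local limit, the variables $(N_v)_{v\in\U_T}$ are independent Poisson variables of mean $\eps$, independent of $\U_T$. If $o$ is a port, let $W_l$ be the number of ports joined to $o$ by a path of $l$ new edges, all present at time $T$, whose interior vertices are quiet. Otherwise let $W_l=0$.

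\begin{lem}\label{moments}
Let $c_1=\eps^4(1-e^{-\eps})/(4T^5)$. For all $l\ge1$ and every law of $\Gamma$,
\[\P\Big(W_l\ge\frac{\eps^2e^{\eps l}}{2T}\Big)\ge c_1.\]
\end{lem}
\begin{proof}
Consider a finite tree of new edges containing $o$, with given labels, inserted as in the Mecke formula. Cut each of its edges into two pinned edges. The resulting pieces are independent copies of $\U_T$ with pinned edges at the root. They evolve as in the uncut graph until the first deletion of an edge of the tree. So the probability that the whole tree is present at time $T$ is a product over its vertices. A vertex incident to exactly two tree edges, with labels $x$ and $y$, contributes $H(x,y)$. A leaf whose edge has label $x$ contributes $m(x)$, or $h(x):=m(x)-m_\Delta(x)$ if it is also required to be unsaturated. Therefore
\[\E W_l=\eps^2e^{-\eps(l+1)}\ip h{H^{l-1}h}.\]

Next, $H(x,y)\le h(x)$. Indeed, suppose that the root with edges pinned at $x$ and $y$ does not explode in $[\min(x,y),T]$. By Lemma~\ref{cavity}, it still does not explode in this interval if the edge $y$ is omitted, and its final degree is then smaller by one.

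Let $\varphi\ge0$ be a unit eigenfunction of $H$ for the eigenvalue $\rho$. Then $\rho\varphi=H\varphi\le\sqrt T\,h$. With $\beta=e^{-\eps}\rho\ge e^\eps$, we obtain
\[\E W_l\ge\eps^2\beta^{l+1}/T\ge\eps^2\beta^l/T.\]

Two paths counted by $W_l$ that share exactly $j$ edges form a tree with legs of lengths $j$, $l-j$ and $l-j$. Bound the factors of the root, the branching vertex and the leaves by $1$. Each vertex other than the root has the required value of $N_v$ with probability at most $e^{-\eps}$. A leg of length $i\ge1$ then contributes at most $e^{-\eps i}\ip1{H^{i-1}1}\le T\beta^i$, and a leg of length $0$ contributes $1\le T$. Hence
\[\E W_l^2\le\sum_{j=0}^lT^3\beta^{2l-j}\le\frac{T^3\beta^{2l}}{1-e^{-\eps}}.\]
The lemma follows from the Paley--Zygmund inequality $\P(W_l\ge\frac12\E W_l)\ge(\E W_l)^2/(4\E W_l^2)$.
\end{proof}

\subsection{Proof of Proposition \ref{ports}}
Let $\gamma=c_1/12$. Given $\Lambda$, choose $l$ with $\eps^2e^{\eps l}/(2T)\ge\Lambda$. In this proof, distances, degrees and chains refer to the union graph at time $T+\eps$, including the dummy loops. Call a vertex $v$ \emph{good} if:
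\begin{enumerate}
\item $v$ is a port, and at least $\Lambda$ ports are joined to $v$ at time $T$ by paths of length $l$ with quiet interior vertices;
\item there is no chain of length $R$ from any vertex within distance $l$ of $v$;
\item all vertices within distance $l+R$ of $v$ have degree at most $K$.
\end{enumerate}
By the first part of Lemma~\ref{chain}, goodness is determined by the labelled edges incident to the vertices within distance $l+R$ of $v$. By Lemma~\ref{moments} and the second part of Lemma~\ref{chain}, we can choose $R$, and then $K\ge2$, so that the root of $\U_{T+\eps}$ is good with probability at least $c_1/2$, for every law of $\Gamma$.

Let $\mathcal G$ be the number of good vertices in the finite process. For large $n$, we have $\E\mathcal G\ge c_1n/3$ for all initial graphs. Otherwise a sequence of counterexamples would have a locally convergent subsequence, contradicting the previous paragraph. The dummy loops do not affect the local limit.

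Suppose that adding or removing one arrival changes the status of $v$. In the configuration where $v$ is good, it is joined to an endpoint of that arrival by a path of length at most $l+R$, all of whose vertices have degree at most $K$. So one arrival changes $\mathcal G$ by at most $B=4K^{l+R+1}$.

The total number $\mathcal N$ of arrivals is Poisson with mean $\Theta(n)$, and given $\mathcal N$ the arrivals are independent and identically distributed. The bounded differences inequality \cite{McD} gives
\[\P\big(|\mathcal G-\E[\mathcal G\mid\mathcal N]|\ge s\bigm|\mathcal N\big)\le2\exp\big(-s^2/(2B^2\mathcal N)\big).\]
Moreover $\E[\mathcal G\mid\mathcal N]$ is a $B$-Lipschitz function of $\mathcal N$. Together with the Chernoff bound for $\mathcal N$, this yields $\P(\mathcal G<c_1n/4)\le e^{-c'n}$ for some $c'>0$ and all large $n$, uniformly in the initial graph. Every good vertex is a port in a cluster with at least $\Lambda$ ports, and $c_1/4=3\gamma$.\qed

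\end{document}
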